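\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Piid}{\mathbb P_{\mathrm{iid}}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\ii}[1]{\llbracket #1\rrbracket}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title{The price of heterogeneity in confidence envelopes\\ for the false discoveries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Confidence envelopes for the false discoveries rest on uniform bounds for the empirical distribution function of the null $p$-values. For independent variables with different distributions, the best available analogue of the DKW inequality is Bretagnolle's bound $e\cdot e^{-2\lambda^2}$, which is informative for $\lambda>1/\sqrt2$. We remove the factor $e$ for every such $\lambda$ once the sample is large enough, and for every sample size when $\lambda\ge10$. In both cases the i.i.d.\ sample is exactly the least favourable one. The factor cannot be removed for $\lambda\le0.49$. We also prove that, for every sample size, any homogeneous envelope of level $\alpha$ remains valid under heterogeneity at level $\alpha+O(\alpha^2\log^2(1/\alpha))$, with explicit constants. This yields heterogeneous Katsevich--Ramdas and Wellner inequalities. Finally, we show that the worst-case level of the heterogeneous Simes inequality is $\alpha+\alpha^2/2+O(\alpha^3)$.
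\end{abstract}

\section{Introduction}

\subsection{Overview of goals and motivations}

A confidence envelope bounds the number of true null hypotheses in every set of hypotheses at once, so that the user may choose the set after seeing the data. With discrete tests, the null $p$-values have different distributions, often much larger than uniform. P\'erier, Blanchard, D\"ohler, Durand and Roquain \cite{PBDDR} showed how to turn knowledge of these distributions into tighter envelopes.

A central tool in their work is the following form of Bretagnolle's inequality \cite[Section 5.1]{PBDDR}. If $X_1,\dots,X_n$ are independent, with empirical distribution function $\widehat F_n$ and mean distribution function at most $\bar K$, then
\begin{equation}\label{bret}
\PP\Big(\sqrt n\,\sup_t\big(\widehat F_n(t)-\bar K(t)\big)>\lambda\Big)\le e\cdot e^{-2\lambda^2},\qquad\lambda\ge0.
\end{equation}
For i.i.d.\ variables the factor $e$ is absent. It matters in practice: because of it, the heterogeneous envelope loses to the homogeneous one on the smallest $p$-values in some of the experiments of \cite{PBDDR}. Moreover, \eqref{bret} covers only one shape of envelope, and \cite[Section 8]{PBDDR} asks for heterogeneous versions of the Katsevich--Ramdas and Wellner inequalities.

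Our goal is to determine how much confidence level heterogeneity really costs.

\subsection{Heterogeneous samples in earlier work}

Hoeffding \cite{Hoe} proved that, among sums of independent Bernoulli variables with a given mean, the binomial has the heaviest tails away from the mean. This settles the comparison at a single point $t$. Bretagnolle \cite{Bre} treated the supremum over $t$, at the cost of a constant factor; see \cite[Chapter 25]{SW}. The constant $e$ in \eqref{bret} comes from combining his result with Reeve's form \cite{Ree} of the DKW inequality. We know of no smaller constant in the literature.

For the Simes boundary, \cite[Section 5.2]{PBDDR} derives an inequality from the step-up procedures of \cite{DDR}, in which each distribution function is inflated by a denominator. Without such an inflation, the question is that of compound $p$-values under the global null. Barber and Samworth \cite{BS} proved that the worst-case level then lies between $\alpha+\alpha^2/4$ and $\alpha+2\alpha^2$. Their upper bound is still the one quoted in \cite{ZBI}.

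\subsection{Contributions and paper organization}

Section~\ref{sec:form} fixes the formalism, and Section~\ref{sec:tools} states the published results that we use. Section~\ref{sec:ineq} contains three new inequalities.
\begin{itemize}
\item Theorem~\ref{thm:dkw} replaces $e$ by the optimal constant $1$ in \eqref{bret}. It applies to every $\lambda>1/\sqrt2$ for large $n$, and to every $n$ for $\lambda\ge10$.
\item Theorem~\ref{thm:transfer} transfers an arbitrary homogeneous envelope to heterogeneous data, for every $n$, with no loss at first order in the level.
\item Theorem~\ref{thm:simes} identifies the coefficient of $\alpha^2$ in the Simes problem as $1/2$.
\end{itemize}
Section~\ref{sec:env} derives confidence envelopes, one of which uniformly improves the adaptive Bretagnolle envelope of \cite{PBDDR}. Section~\ref{sec:ccl} lists what remains open. The longer proofs are in Appendix~\ref{app}.

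\section{Multiple testing and confidence bound formalism}\label{sec:form}

\subsection{Confidence bounds}

We follow the notation of \cite{PBDDR}. There are $m$ $p$-values $p_1,\dots,p_m\in[0,1]$. The true nulls are indexed by $\cH_0$, and $m_0=|\cH_0|$.

\begin{assumption}\label{ass}
The variables $(p_i)_{i\in\cH_0}$ are independent. There are known nondecreasing functions $F_1,\dots,F_m:[0,1]\to[0,1]$ such that $\PP(p_i\le t)\le F_i(t)$ for all $i\in\cH_0$ and all $t$.
\end{assumption}

Let $i_A(t)=\#\{i\in A:p_i\le t\}$ and $\bar F_A=|A|^{-1}\sum_{i\in A}F_i$. We write $\bar F$ when $A=\ii{1,m}$. A family $(R_k,\zeta_k)_k$ controls the joint error rate (JER) at level $\alpha$ if $\PP(\exists k:|R_k\cap\cH_0|>\zeta_k)\le\alpha$. In that case,
\[
\widehat V(S)=|S|\wedge\min_k\big(\zeta_k+|S\setminus R_k|\big)
\]
bounds $|S\cap\cH_0|$ for all $S$ simultaneously, with probability at least $1-\alpha$ \cite{BNR}. In the top-$k$ setting, $R_k$ indexes $k$ smallest $p$-values.

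\subsection{Heterogeneity}

Call a family $U_1,\dots,U_n$ of independent $[0,1]$-valued variables \emph{balanced} if
\[
\frac1n\sum_{i=1}^n\PP(U_i\le s)=s\qquad\text{for all }s\in[0,1].
\]
Put $N(s)=\#\{i:U_i\le s\}$. The symbol $\Piid$ refers to the case where every $U_i$ is uniform. The following standard coupling reduces all our questions to balanced families.

\begin{lemma}\label{lem:coupling}
Let $X_1,\dots,X_n$ be independent real variables with mean distribution function $\bar J$. On a possibly larger probability space, there is a balanced family such that, almost surely, $\#\{i:X_i\le t\}=N(\bar J(t))$ for all $t$.
\end{lemma}

\begin{proof}
Take $U_i=\bar J(X_i-)+\xi_i\,(\bar J(X_i)-\bar J(X_i-))$, with independent uniform variables $\xi_i$. If $\iota$ is a uniform random index, then $X_\iota$ has distribution function $\bar J$, so $U_\iota$ is uniform \cite[Appendix D]{PBDDR}. Almost surely, $X_i\le t$ is equivalent to $U_i\le\bar J(t)$ for all $t$.
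\end{proof}

\section{Review of existing tools}\label{sec:tools}

Besides \eqref{bret}, we use the following results. Write $\KS_n=\sup_s(N(s)-ns)/\sqrt n$.

\paragraph{Empirical processes.} Massart \cite{Mas} and Reeve \cite{Ree} proved that $\Piid(\KS_n>\lambda)\le e^{-2\lambda^2}$ for all $\lambda\ge0$. The left side tends to the right side as $n\to\infty$.

For any sequence of balanced families, the processes $(N(s)-ns)/\sqrt n$ are asymptotically tight in the uniform norm. When their covariances converge, they converge in law to a continuous centred Gaussian process \cite[Chapter 3]{SW}. By Lemma~\ref{lem:coupling}, the same holds for the centred empirical processes of independent variables whose mean distribution functions converge to a continuous one. We call this the functional CLT.

\paragraph{Harris's inequality \cite{Har}.} Two increasing events of independent real variables are nonnegatively correlated.

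\paragraph{Ehrhard's inequality \cite{Ehr}, \cite[Section 4.2]{Bog}.} Let $\gamma$ be a centred Gaussian measure on a separable Banach space, and let $\Phi$ be the standard normal distribution function. For open convex sets $A_0,A_1$ of positive measure,
\[
2\,\Phi^{-1}\Big(\gamma\Big(\frac{A_0+A_1}2\Big)\Big)\ge\Phi^{-1}(\gamma(A_0))+\Phi^{-1}(\gamma(A_1)).
\]

\paragraph{Lorentzian polynomials \cite[Sections 2 and 3]{BH}.} A set $\mathcal J\subset\mathbb N^L$ is M-convex if, whenever $k,k'\in\mathcal J$ and $k_i>k'_i$, there is $j$ with $k_j<k'_j$ and $k-e_i+e_j\in\mathcal J$. For such a set, $\sum_{k\in\mathcal J}w^k/k!$ is a Lorentzian polynomial. The Lorentzian property is preserved by nonnegative directional derivatives and by nonnegative linear substitutions. If $\sum_j v_jx^jy^{d-j}/(j!(d-j)!)$ is Lorentzian, then $(v_j)$ is log-concave without internal zeros.

Lorentzian polynomials are strongly log-concave, so Gurvits's inequality \cite[Section 3.1]{Gur} applies to them. If $P$ is Lorentzian of degree $d$ in $d$ variables, then
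\begin{equation}\label{gurvits}
\partial_1\cdots\partial_dP\ge\frac{d!}{d^d}\,\inf\Big\{P(z):z_i>0,\ \prod_iz_i=1\Big\}.
\end{equation}

\section{Heterogeneous probabilistic inequalities}\label{sec:ineq}

\subsection{Bretagnolle's inequality with constant one}

\begin{theorem}[The i.i.d.\ sample is least favourable]\label{thm:dkw}
For every $\lambda_1>1/\sqrt2$ there is an integer $n_0(\lambda_1)$ with the following property. Every balanced family of size $n$ satisfies
\begin{equation}\label{main}
\PP(\KS_n>\lambda)\le\Piid(\KS_n>\lambda)\le e^{-2\lambda^2}
\end{equation}
in each of these two cases:
\begin{enumerate}
\item[(a)] $\lambda\ge10$ and $n\ge1$;
\item[(b)] $\lambda\ge\lambda_1$ and $n\ge n_0(\lambda_1)$.
\end{enumerate}
In both cases, therefore, \eqref{bret} holds without the factor $e$.
\end{theorem}

The last sentence follows from Lemma~\ref{lem:coupling}. Case (b) is an exact inequality, uniform over all balanced families. It reaches every $\lambda$ for which the bound in \eqref{bret} is less than $1$.

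The proof, in Appendices~\ref{app:park} and \ref{app:dkw}, averages two laws at a time, in the spirit of Hoeffding \cite{Hoe}. Averaging cannot lower the crossing probability if, given the location of the maximum of the empirical process, the law of the maximum has its mode below $\lambda$. Most of the work goes into locating this mode.

Some restriction on $\lambda$ is necessary.

\begin{proposition}\label{prop:counter}
Let $0<\lambda\le0.49$. For every large even $n$, some balanced family has $\PP(\KS_n>\lambda)>e^{-2\lambda^2}$.
\end{proposition}

\begin{proof}
Take half of the variables uniform on $[0,1/2]$ and the other half uniform on $[1/2,1]$. Then $\sqrt2\,\KS_n$ is the maximum of two independent i.i.d.\ statistics $\KS_{n/2}$. With $x=e^{-2\lambda^2}$, we get $\PP(\KS_n\le\lambda)\to(1-x^2)^2$. This limit is less than $1-x$ when $x^2+x>1$, which holds for $\lambda\le0.49$.
\end{proof}

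\subsection{Arbitrary envelopes}

The next theorem holds for every sample size and every shape of envelope.

\begin{theorem}[Transfer of homogeneous envelopes]\label{thm:transfer}
Let $f:[0,1]\to[0,\infty]$ be any function, and let $C_f=\{\exists s:N(s)>f(s)\}$. Suppose that $\Piid(C_f)\le\alpha$, where $0<\alpha\le1/10$. Then every balanced family of the same size satisfies
\[
\PP(C_f)\le\min\Big\{\frac{\alpha}{1-2\sqrt\alpha},\ \ \alpha+4\alpha^2\log^2\frac e\alpha\Big\}.
\]
\end{theorem}

The proof is given in Appendix~\ref{app:transfer}. In particular, the constant in \eqref{bret} is at most $1/(1-2e^{-\lambda^2})$ for all $n$, as soon as $e^{-2\lambda^2}\le1/10$.

The excess over $\alpha$ is optimal up to the logarithmic factor. Indeed, take $f=0$ on $[0,b]$ and $f=n$ elsewhere, with $1-(1-b)^n=\alpha$. If $U_i$ is uniform on $[(i-1)/n,i/n]$, then $\PP(C_f)=nb$. As $n\to\infty$, this tends to $-\log(1-\alpha)\ge\alpha+\alpha^2/2$.

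\subsection{Heterogeneous Simes inequality}

For the Simes boundary, the second-order term can be found exactly.

\begin{theorem}\label{thm:simes}
Let $\pi(\alpha)$ be the supremum of $\PP(\exists k:U_{(k)}\le k\alpha/n)$ over all $n$ and all balanced families. For $0<\alpha\le2/5$,
\[
\alpha+\frac{\alpha^2}2-\alpha^3\ \le\ \pi(\alpha)\ \le\ \alpha+\frac{\alpha^2}2+3\alpha^3.
\]
\end{theorem}

We prove this in Appendix~\ref{app:simes}. By Lemma~\ref{lem:coupling}, $\pi(\alpha)$ is the worst-case false discovery rate of the Benjamini--Hochberg procedure for independent compound $p$-values under the global null. The theorem thus closes the gap between the coefficients $1/4$ and $2$ in \cite{BS}.

\section{Heterogeneous confidence envelopes using reference families}\label{sec:env}

Fix a target level $\alpha\in(0,1/4]$, and put
\[
\alpha'=\alpha\big(\sqrt{1+\alpha}-\sqrt\alpha\big)^2.
\]
Then $\alpha/e<\alpha'<1/10$ and $\alpha'/(1-2\sqrt{\alpha'})=\alpha$.

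\subsection{Top-$k$ setting}

\begin{corollary}\label{cor:general}
Suppose that Assumption~\ref{ass} holds. For each $n\le m$, let $f_n$ satisfy $\Piid(C_{f_n})\le\alpha'$ for samples of size $n$.
\begin{enumerate}
\item[(i)] For every nonempty $A\subseteq\cH_0$, we have $\PP\big(\exists t:i_A(t)>f_{|A|}(\bar F_A(t))\big)\le\alpha$. These events therefore define local tests at level $\alpha$.
\item[(ii)] The top-$k$ family with $\zeta_k=k\wedge\lfloor f_m(\bar F(p_{(k)}))\rfloor$ controls the JER at level $\alpha$.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma~\ref{lem:coupling} gives $i_A(t)\le N(\bar F_A(t))$, so (i) follows from Theorem~\ref{thm:transfer}. For (ii), argue in the same way with all $m$ variables, after replacing each non-null $p$-value by the constant $2$. Then use $|R_k\cap\cH_0|\le i_{\cH_0}(p_{(k)})$.
\end{proof}

For example, the inequality of Katsevich and Ramdas \cite{KR} gives, with probability at least $1-\alpha$,
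\[
\forall t\in[0,1],\qquad i_{\cH_0}(t)\le\frac{\log(1/\alpha')}{\log(1+\log(1/\alpha'))}\Big(1+\sum_{i\in\cH_0}F_i(t)\Big).
\]
The uniform Wellner inequality of \cite{MBR} transfers in the same way: replace $t$ by $\bar F_{\cH_0}(t)$ and the level by $\alpha'$. This answers the question in \cite[Section 8]{PBDDR}.

We turn to the adaptive envelope. Let $\lambda_\alpha=\sqrt{\log(1/\alpha)/2}$ and
\[
w_n=\min\Big\{\lambda_{\alpha'}\sqrt n,\ \lambda_\alpha\sqrt{n\vee n_0(\lambda_\alpha)}\Big\}.
\]
Let $\hat m_0$ be the largest $n\in\ii{0,m}$ such that, for all $t$, the $n$ smallest of the numbers $\ind{p_i\le t}-F_i(t)$ sum to at most $w_n$. Let $\Lambda_n(t)$ be the sum of the $n$ largest numbers $F_i(t)$.

\begin{corollary}\label{cor:adaptive}
Under Assumption~\ref{ass}, the top-$k$ family with
\[
\zeta_k=k\wedge\hat m_0\wedge\big\lfloor\Lambda_{\hat m_0}(p_{(k)})+w_{\hat m_0}\big\rfloor
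\]
controls the JER at level $\alpha$. This remains true with $\lambda_{\alpha'}\sqrt n$ in place of $w_n$.
\end{corollary}

\begin{proof}
With probability at least $1-\alpha$, we have $\sup_t\big(i_{\cH_0}(t)-\sum_{i\in\cH_0}F_i(t)\big)\le w_{m_0}$. For the first term of the minimum, this is Corollary~\ref{cor:general}(i). For the second, append copies of the constant $2$ until the sample has size $m_0\vee n_0$, and apply Theorem~\ref{thm:dkw}. On this event $m_0\le\hat m_0$. We conclude because $w_n$ and $\Lambda_n(t)$ are nondecreasing in $n$.
\end{proof}

This is the construction of \cite[Section 6.1.2]{PBDDR}, where the threshold is $\lambda_{\alpha/e}\sqrt n$. Our threshold is smaller, so our envelope is never larger. At $\alpha=0.05$, the multiplier of $\sqrt n$ drops from $1.413$ to $1.311$ for every $n$, and to the homogeneous value $1.224$ for $n\ge n_0$.

\subsection{Simultaneous $k$-FWER}

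\begin{corollary}
Suppose that Assumption~\ref{ass} holds. Let $\beta\in(0,2/5]$ satisfy $\beta+\beta^2/2+3\beta^3\le\alpha$, and let $\tau_1,\dots,\tau_m$ satisfy $\sum_{i=1}^mF_i(\tau_k)\le k\beta$. Then $(\{i:p_i\le\tau_k\},k-1)_k$ controls the JER at level $\alpha$.
\end{corollary}

\begin{proof}
As in Corollary~\ref{cor:general}(ii), we have $i_{\cH_0}(\tau_k)\le N(k\beta/m)$. Apply Theorem~\ref{thm:simes}.
\end{proof}

At $\alpha=0.05$ one may take $\beta=0.0484$. The condition on the thresholds is different from condition (C1) of \cite{PBDDR}, and we do not claim that it is always less restrictive.

\section{Conclusion and perspectives}\label{sec:ccl}

Heterogeneity costs nothing for the DKW envelope in large samples, and it costs only a lower-order term for any other envelope.

The natural complete statement is that $\PP(\KS_n>\lambda)\le e^{-2\lambda^2}$ for every $n$ whenever $e^{-2\lambda^2}\le1/2$. We have not proved it. Our proof gives no explicit value of $n_0$, so at usual levels the threshold that can be computed is $\lambda_{\alpha'}\sqrt n$. Neither Theorem~\ref{thm:dkw} nor Proposition~\ref{prop:counter} covers $0.49<\lambda\le1/\sqrt2$. We also do not know whether the logarithm in Theorem~\ref{thm:transfer} can be removed, or whether $\pi(\alpha)\le\alpha+\alpha^2/2$.

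\appendix
\section{Proofs}\label{app}

\subsection{Log-concavity of non-crossing probabilities}

Pitman and Stanley \cite{PS} expressed i.i.d.\ non-crossing probabilities as volumes of polytopes. The next lemma gives the inequalities of mixed-volume type that we need in the heterogeneous case.

\begin{lemma}\label{lem:lor}
Consider a collection of subsets of $\ii{1,L}$, any two of which are nested or disjoint, and give each an integer capacity. Let $V(\mu_1,\dots,\mu_d)$ be the probability that $d$ independent points with laws $\mu_1,\dots,\mu_d$ exceed no capacity. Extend $V$ multilinearly.
\begin{enumerate}
\item[(i)] Fix $k\le d$ and laws $\mu,\mu'$. Take $j$ of the first $k$ arguments equal to $\mu$ and the other $k-j$ equal to $\mu'$. The resulting sequence, indexed by $j\in\ii{0,k}$, is log-concave without internal zeros.
\item[(ii)] With $\mu_z=d^{-1}\sum_iz_i\mu_i$, we have $V(\mu_1,\dots,\mu_d)\ge\inf\{V(\mu_z,\dots,\mu_z):z_i>0,\ \prod_iz_i=1\}$.
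\end{enumerate}
\end{lemma}

\begin{proof}
The set $\mathcal J$ of admissible count vectors with sum $d$ is M-convex. Indeed, suppose that the exchange property fails for $k,k',i$. Then every $j$ with $k_j<k'_j$ lies in a set of the collection that is saturated by $k$ and does not contain $i$. The maximal such sets are disjoint, so on their union $k$ has at least as much mass as $k'$. Outside their union, $k\ge k'$ coordinatewise, strictly at $i$. This contradicts the equality of the sums.

Hence $Q(w)=\sum_{k\in\mathcal J}w^k/k!$ is Lorentzian, and $V(\mu_1,\dots,\mu_d)=\partial_{\mu_1}\cdots\partial_{\mu_d}Q$. For (i), evaluate $\partial_{\mu_{k+1}}\cdots\partial_{\mu_d}Q$ at $x\mu+y\mu'$. For (ii), apply \eqref{gurvits} to $P(z)=Q(\sum_iz_i\mu_i)=(d^d/d!)\,V(\mu_z,\dots,\mu_z)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transfer}}\label{app:transfer}

Let $b_k=\sup\{s:f(s)<k\}$, with $\sup\varnothing=0$. Up to a null set, the complement of $C_f$ is the event that $[0,b_k]$ contains at most $k-1$ points for each $k\le n$. These sets are nested, so Lemma~\ref{lem:lor} applies to the cells cut out by the $b_k$.

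Draw i.i.d.\ uniform indices $\iota_1,\dots,\iota_n$. Given them, draw independent points with the laws of $U_{\iota_1},\dots,U_{\iota_n}$. These points are i.i.d.\ uniform. Let $C$ be their crossing event. Both bounds in the theorem increase with $\alpha$, so we may take $\alpha=\PP(C)$, with the convention that both vanish at $0$. Lemma~\ref{lem:lor}(ii), with $z_i=e^{\theta_i}$, gives
\begin{equation}\label{cap}
1-\PP(C_f)\ge\inf_{\sum_i\theta_i=0}\EE[e^Y;C^c],\qquad Y=\sum_{k=1}^n\theta_{\iota_k}.
\end{equation}
The value at $\theta=0$ is $1-\alpha$. For $\theta\ne0$, put $Z=Y/\|\theta\|_2$ and $t_i=\theta_i/\|\theta\|_2$. Then $\EE Z=0$, $\EE Z^2=1$, and
\[
\EE Z^4\le3+\sum_it_i^4\le4,\qquad\EE e^Z\le\exp\sum_i(e^{t_i}-1-t_i)\le e.
\]
Let $\delta=\EE[Z;C]$. If $\delta\le0$, then $\EE[e^Y;C^c]\ge\EE[1+Y;C^c]\ge1-\alpha$. Assume from now on that $\delta>0$.

Write $\EE[Z^2;C]=2\rho\sqrt\alpha$. By Cauchy--Schwarz, $\EE[Z^4;C]\ge4\rho^2$, so $\rho\le1$. Cauchy--Schwarz and Jensen's inequality also give
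\begin{equation}\label{delta}
\delta^2\le2\rho\,\alpha^{3/2},\qquad\delta\le\alpha\log(e/\alpha).
\end{equation}
Let $\chi(z)$ be $z$ truncated to $[-\kappa,\kappa]$, where $\kappa^2=32/27$. The maximum of $(z-\kappa)/z^3$ over $z\ge\kappa$ is $4/(27\kappa^2)=1/8$. Hence $z\chi(z)\ge z^2-z^4/8$ for all $z$, and
\[
\sigma:=\EE[Z\chi(Z);C^c]\ge\frac{1+\rho^2}2-2\rho\sqrt\alpha\ge\max\Big\{\rho(1-2\sqrt\alpha),\ \frac{1-4\alpha}2\Big\}.
\]
In particular $\sigma\ge0.3$, and $\kappa\delta/\sigma<0.92$ by \eqref{delta}. So $\omega=1+\delta\chi(Z)/\sigma$ is positive, and $\EE[\omega Y;C^c]=0$. By convexity,
\[
e^Y\ge\omega(1+Y-\log\omega)\ge1+\omega Y-(\omega-1)^2.
\]
Since $\chi(Z)^2\le Z\chi(Z)$, we obtain $\EE[e^Y;C^c]\ge1-\alpha-\delta^2/\sigma$. Finally, \eqref{delta} bounds $\delta^2/\sigma$ both by $2\alpha^{3/2}/(1-2\sqrt\alpha)$ and by $4\alpha^2\log^2(e/\alpha)$. Substituting in \eqref{cap} finishes the proof.\qed

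\subsection{Heterogeneous parking functions}\label{app:park}

A \emph{parking family} consists of independent variables $Y_1,\dots,Y_{L-1}$ with laws $\mu_i$ on $\ii{1,L}$, such that $\sum_i\mu_i(\{r\})\le1$ for every $r$ except possibly one, where the sum is at most $3$. Intervals of positions are integer intervals. Put
\[
S(r)=r-1-\#\{i:Y_i\le r\},\qquad S_I=\min_{r\in I}S(r),\qquad\mathcal P=\{S(r)\ge0\text{ for all }r\}.
\]
Note that $|\EE S(r)|\le3$. We assume that $\PP(\mathcal P)>0$ and write $\nu=\PP(\cdot\mid\mathcal P)$. On $\mathcal P$ we have $S(1)=S(L)=0$.

\begin{lemma}\label{lem:lc}
\begin{enumerate}
\item[(i)] For $r<L$, the sequence $j\mapsto\nu(S(r)=j)$ is log-concave without internal zeros.
\item[(ii)] For every interval $I$, the sequence $j\mapsto\nu(S_I\ge j)$ is log-concave. Consequently, for integers $1\le j\le k$,
\[
\nu(S_I=0)\le\frac1{1+\EE_\nu S_I},\qquad\nu(S_I<j)\le\frac jk\log\frac1{\PP(S_I\ge k)}.
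\]
\end{enumerate}
\end{lemma}

\begin{proof}
We append $k$ deterministic points, with $k$ arbitrary, and apply Lemma~\ref{lem:lor}(i).

(i) Put $j$ points at $r$ and $k-j$ at $r+1$. Give $[1,z]$ capacity $z-1$ for $z\le r$, and give $[r+1,z]$ capacity $z-r+k$ for $z>r$. The capacities for $z=r$ and $z=L$ add up to the total number of points, so both must be attained. The constraints therefore hold exactly on $\mathcal P\cap\{S(r)=j\}$.

(ii) Let $I=[a,b]$ with $b<L$; the case $b=L$ is trivial. Put $j$ points at $a$ and $k-j$ at $b+1$. Give $[1,z]$ capacity $z-1+k\ind{z>b}$. The constraints hold exactly on $\mathcal P\cap\{S_I\ge j\}$.

Log-concavity gives $\nu(S_I\ge j)\le\nu(S_I\ge1)^j$, and summing over $j$ yields the first inequality. It also gives $\nu(S_I\ge j)\ge\nu(S_I\ge k)^{j/k}$. By Harris's inequality, $\nu(S_I\ge k)\ge\PP(S_I\ge k)$. The second inequality follows.
\end{proof}

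The next lemma compares $\nu$ with $\PP$ by the generator approach to Stein's method; see \cite{RR} for related comparisons. Let $Y_i'$ have law $\mu_i$ and be independent of $Y=(Y_1,\dots,Y_{L-1})$, under $\nu$ as well as under $\PP$. Let
\[
B_i=\{Y_i'<Y_i\text{ and }S\text{ vanishes somewhere on }[Y_i',Y_i)\}.
\]

\begin{lemma}\label{lem:stein}
Let $\Psi$ be a function on $\ii{1,L}^{L-1}$. Let $\Delta_i(x,x')$ be the maximum, over the other coordinates, of $\Psi|_{y_i=x}-\Psi|_{y_i=x'}$. Then
\[
\EE_\nu\Psi\le\EE\Psi+\sum_i\EE_\nu[\Delta_i(Y_i,Y_i');B_i].
\]
In particular, for every $r$,
\begin{equation}\label{flux}
\sum_i\nu(B_i,\ Y_i'\le r<Y_i)\le\EE_\nu S(r)+3.
\end{equation}
\end{lemma}

\begin{proof}
Let $P_s$ be the semigroup that resamples each coordinate independently with probability $1-e^{-s}$, and let $\Theta=\int_0^\infty(P_s\Psi-\EE\Psi)\,ds$. Write $Y^i$ for $Y$ with $Y_i$ replaced by $Y_i'$. Integrating the derivative of $P_s\Psi$ gives
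\[
\EE_\nu\Psi-\EE\Psi=\sum_i\EE_\nu[\Theta(Y)-\Theta(Y^i)].
\]
Under $\PP$, the pair $(Y,Y^i)$ is exchangeable. So the event that $Y^i$ also satisfies $\mathcal P$ contributes zero to the $i$th term. On $\mathcal P$, its complement is $B_i$. Moreover, $P_s\Psi(Y)-P_s\Psi(Y^i)\le e^{-s}\Delta_i(Y_i,Y_i')$, and integrating in $s$ proves the first claim. For \eqref{flux}, take $\Psi=-S(r)$.
\end{proof}

We apply the lemma to a test function for which zeros of $S$ far from $r$ do not contribute. Let $I$ be an interval, possibly empty, containing neither $1$ nor $L$. Fix $r\notin I$ and $h\ge0$, and put
\[
S_a^-=\min_{[a,r]\setminus I}S,\qquad S_b^+=\min_{[r,b]\setminus I}S.
\]
Let $a$ be the largest index in $[1,r]$ with $\EE_\nu S_a^-\le h$. Let $b$ be the smallest index in $[r,L]$ with $\EE_\nu S_b^+\le h$. They exist because $S(1)=S(L)=0$ on $\mathcal P$.

Take $\Psi=S(r)-S_a^--S_b^+$. Moving a point from $x$ to $x'<x$ lowers $S$ by one on $[x',x)$. If this interval misses $r$, then $\Psi$ does not decrease. If it contains $[a,r]$ or $[r,b]$, then one of the two minima drops by one, and again $\Psi$ does not decrease. Hence $\Delta_i(x,x')\le\ind{a<x'\le r<x\le b}$, and
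\begin{equation}\label{key}
\EE_\nu S(r)\le2h+\EE[S(r)-S_a^--S_b^+]+\sum_i\nu(B_i,\ a<Y_i'\le r<Y_i\le b).
\end{equation}
On each event in the sum, $S$ vanishes in $(a,r]$ or in $[r,b)$. The sets $(a,r]\setminus I$ and $[r,b)\setminus I$ consist of at most three intervals in all. By the choice of $a$ and $b$, the minimum of $S$ on each of them has $\nu$-mean larger than $h$. By Lemma~\ref{lem:lc}(ii),
\begin{equation}\label{zero}
\text{each of these intervals contains a zero of $S$ with $\nu$-probability at most }\frac1{1+h}.
\end{equation}

\begin{lemma}\label{lem:height}
For every parking family and every $r$, we have $\EE_\nu S(r)\le4.79\sqrt{L+1}+1$.
\end{lemma}

\begin{proof}
Use \eqref{key} with $I=\varnothing$. Since $\sum_i\PP(Y_i'\le r)\le r+2$, zeros in $(a,r]$ contribute at most $(r+2)/(1+h)$ to the sum. If $z$ is the first zero in $[r,b)$, exactly $L-z\le L-r$ of the $Y_i$ exceed $z$. So zeros in $[r,b)$ contribute at most $(L-r)/(1+h)$.

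For the middle term of \eqref{key}, write
\[
-S_a^-=\max_{a\le z\le r}\big(\#\{i:Y_i\le z\}-z+1\big),\qquad
S(r)-S_b^+=\max_{r\le z\le b}\big(\#\{i:r<Y_i\le z\}-(z-r)\big).
\]
Centring the two counting processes costs at most $3$ in total. By \eqref{bret}, each centred maximum has expectation at most
\[
\sqrt{L-1}\int_0^\infty\big(1\wedge e^{1-2\lambda^2}\big)\,d\lambda\le0.98\sqrt{L-1}.
\]
Choosing $1+h=\sqrt{(L+2)/2}$ gives $\EE_\nu S(r)\le2\sqrt{2(L+2)}+1.96\sqrt{L-1}+1$. We conclude by concavity of the square root.
\end{proof}

Call a sequence of parking families with $L\to\infty$ \emph{nearly uniform} if $L^{-1}\sum_i(\mu_i([1,xL])-x)^2\to0$ for every $x\in[0,1]$. By monotonicity in $x$, this implies
\begin{equation}\label{nu}
\frac1L\sum_i\sup_x\big|\mu_i([1,xL])-x\big|\to0.
\end{equation}
For uniform parking functions, the following limit is the Brownian excursion limit of \cite{CM}. The resampling argument in Step 4 is in the style of \cite{CH}.

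\begin{proposition}\label{prop:exc}
Consider a nearly uniform sequence, and let $r/L\to x$. If $x\in\{0,1\}$, then $S(r)/\sqrt L\to0$ in $\nu$-probability. Otherwise, under $\nu$, it converges in law to the density proportional to $y^2e^{-y^2/(2x(1-x))}$ on $(0,\infty)$.
\end{proposition}

\begin{proof}
Under $\PP$, the process $S/\sqrt L$, with time divided by $L$, converges to a Brownian bridge $\mathbb B$ by the functional CLT. Its supremum norm is uniformly integrable, by \eqref{bret} applied to the $Y_i$ and to the $-Y_i$. For $0<\eps<1/4$, put $u_\eps=\lceil\eps L\rceil$, $v_\eps=\lfloor(1-\eps)L\rfloor$ and $I_\eps=[u_\eps,v_\eps]$. Below, $C$ denotes absolute constants.

\emph{Step 1: the bulk stays away from zero.} With probability bounded below, both $\mathbb B(\eps)$ and $\mathbb B(1-\eps)$ exceed $2\sqrt\eps$. Given this, $\mathbb B$ stays above $\sqrt\eps$ between these times with probability at least $1-e^{-2\eps}$. So $\PP(S_{I_\eps}\ge\sqrt{\eps L})\ge\eps/C$ for large $L$. By Lemma~\ref{lem:lc}(ii), for large $L$ and all $j\ge1$,
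\begin{equation}\label{bulk}
\nu(S_{I_\eps}<j)\le\frac{Cj\log(1/\eps)}{\sqrt{\eps L}}.
\end{equation}

\emph{Step 2: the ends are low.} We claim that
\[
\vartheta(\eps):=\limsup_{L\to\infty}\ \max_{z\notin I_\eps}\frac{\EE_\nu S(z)}{\sqrt L}\longrightarrow0\qquad\text{as }\eps\to0.
\]
Apply \eqref{key} at the point $z$, with $I=I_\eps$ and $h=\sqrt{\eps L}$. The middle term is at most $3\,\EE\max_{I_\eps^c}|S|$. After division by $\sqrt L$, this converges to three times the expected supremum of $|\mathbb B|$ on $[0,\eps]\cup[1-\eps,1]$, which tends to $0$ with $\eps$.

By \eqref{zero} and \eqref{bulk}, $S$ vanishes in $(a,b)$ with $\nu$-probability at most $C\log(1/\eps)/\sqrt{\eps L}$. Given $Y$, the expected number of $i$ with $Y_i'\le z<Y_i$ is at most $\min\{z+2,\ L-z+S(z)\}$. This is at most $2\eps L+2$ unless $S(z)>\eps L$. By Lemmas~\ref{lem:lc}(ii) and \ref{lem:height}, $S(z)$ has a log-concave tail and mean $O(\sqrt L)$, so $L\,\nu(S(z)>\eps L)\to0$ uniformly in $z$. The sum in \eqref{key} is therefore at most $C\sqrt{\eps L}\log(1/\eps)+o(1)$. This proves the claim, and with it the case $x\in\{0,1\}$.

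\emph{Step 3: the conditional mean is nearly linear.} Fix $\eps$. Write $u=u_\eps$, $v=v_\eps$ and $H=(u,v]$. Let $\mathcal F$ be generated by the variables $Y_i\ind{Y_i\notin H}$. It determines which points lie in $H$, and it determines $S$ outside $(u,v)$. For $z\in[u,v]$, put
\[
e_i(z)=\frac{\mu_i((u,z])}{\mu_i(H)}-\frac{z-u}{v-u},\qquad\Xi(z)=\sum_ie_i(z)\ind{Y_i\in H},
\]
with $e_i=0$ if $\mu_i(H)=0$. Let $\bar e_i=\max_z|e_i(z)|\le1$. By \eqref{nu}, $\sum_i\bar e_i=o(L)$.

Let $\widetilde S$ be $S$ minus its linear interpolation between $u$ and $v$. Under $\PP$, we have $\EE[\widetilde S(z)\mid\mathcal F]=-\Xi(z)$. So $\Xi(z)$ has mean $O(1)$. Its variance is at most $\sum_i\bar e_i^{\,2}=o(L)$. By Jensen's inequality, the expected modulus of continuity of $\Xi$ is at most that of $\widetilde S$. Comparing with a finite grid, we get $\EE\max|\Xi|=o(\sqrt L)$.

Now apply Lemma~\ref{lem:stein} to $\Psi=\max|\Xi|$. Here $\Delta_i\le\bar e_i$, and $\Delta_i=0$ unless $Y_i$ or $Y_i'$ lies in $H$. Let $\eps'<\eps$. Suppose that $B_i$ occurs and one of $Y_i,Y_i'$ lies in $H$. Then either $S$ vanishes on $I_{\eps'}$, or $[Y_i',Y_i)$ contains one of the points $u_{\eps'}-1$ and $v_{\eps'}+1$. By \eqref{flux},
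\[
\EE_\nu\max|\Xi|\le\nu(S_{I_{\eps'}}=0)\sum_i\bar e_i+2\vartheta(\eps')\sqrt L+o(\sqrt L).
\]
The first term is $o(\sqrt L)$ by \eqref{bulk}. Letting $\eps'\to0$ gives $\EE_\nu\max|\Xi|=o(\sqrt L)$.

\emph{Step 4: identification of the limit.} Let $0<x<1$ and $\eps<\min\{x,1-x,1/8\}$. Under $\PP$, given $\mathcal F$, the points in $H$ are independent with laws $\mu_i(\cdot\mid H)$. Under $\nu$, they are further conditioned on $S_{I_\eps}\ge0$. Their number is $v-u+S(u)-S(v)$.

Consider any sequence of realizations of $\mathcal F$ with
\[
\max|\Xi|=o(\sqrt L),\qquad S(u)/\sqrt L\to h_1>0,\qquad S(v)/\sqrt L\to h_2>0.
\]
Since $\sum_i\bar e_i=o(L)$, the functional CLT applies under $\PP(\cdot\mid\mathcal F)$. It shows that $S/\sqrt L$ on $I_\eps$ converges to a Brownian bridge from $h_1$ at time $\eps$ to $h_2$ at time $1-\eps$. The minimum of this bridge has no atom and is positive with positive probability. So the convergence persists after conditioning on nonnegativity. The conditioned bridge at time $x$ has density proportional to
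\begin{equation}\label{dens}
\big[\gamma_{x-\eps}(y-h_1)-\gamma_{x-\eps}(y+h_1)\big]\big[\gamma_{1-\eps-x}(y-h_2)-\gamma_{1-\eps-x}(y+h_2)\big],\qquad y>0,
\end{equation}
where $\gamma_\tau$ is the centred normal density of variance $\tau$.

By Steps 1 and 2, the laws of $(S(u),S(v))/\sqrt L$ under $\nu$ are asymptotically tight in $(0,\infty)^2$. Together with Step 3, this shows that every subsequential limit law of $S(r)/\sqrt L$ is a mixture of the laws \eqref{dens}. Under the mixing law, $h_1$ and $h_2$ have mean at most $\vartheta(2\eps)$. As $\eps,h_1,h_2\to0$, the normalized densities \eqref{dens} converge to the stated density. Letting $\eps\to0$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dkw}}\label{app:dkw}

Only the first inequality in \eqref{main} needs proof. Put $c=\lambda\sqrt n$ and $\ell=\lfloor c\rfloor$. We may assume that $c<n$, since otherwise the event is empty. In both cases of the theorem we may also assume that $\ell\ge3$. Define
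\[
Z_i=\min\{j\ge1:nU_i\le j+\ell-c\}\in\ii{1,n+1}.
\]
Then $\sum_i\PP(Z_i=j)\le1$ for each $j$, and, up to a null set,
\[
\{\KS_n>\lambda\}=\big\{\exists j\ge1:\#\{i:Z_i\le j\}-j\ge\ell\big\}.
\]

\emph{Step 1: averaging two laws.} Suppose that a balanced family violates the first inequality in \eqref{main}. Repeatedly choose two variables whose discretized laws are farthest apart in Euclidean distance, and give both the average of their two laws. The family stays balanced. The sum of the squared distances to the mean law decreases geometrically, so the crossing probability converges to its i.i.d.\ value. Hence some step strictly decreases that probability. Say that this step averages the laws $\mu+\eta$ of $Z_1$ and $\mu-\eta$ of $Z_2$. Put $D(j)=\eta([1,j])$, with $D(0)=0$.

For $j\ge0$, let $W_j=\#\{i\ge3:Z_i\le j\}-j$. Let $M=\max_jW_j$, and let $T$ be the last index at which this maximum is attained. Let $u$ and $v$ be the last indices with $W_j\ge\ell-1$ and $W_j\ge\ell-2$, respectively, taken to be $0$ if there is none. On $\{M\ge\ell\}$ there is a crossing whatever $Z_1$ and $Z_2$ are. On $\{M<\ell\}$, the indicator of a crossing is
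\[
\ind{Z_1\le u}+\ind{Z_2\le u}-\ind{Z_1,Z_2\le u}+\ind{u<Z_1,Z_2\le v}.
\]
The crossing probability is a symmetric bilinear function of the two laws, and $\eta$ has total mass zero. So averaging changes it by
\[
\EE\big[(D(v)-D(u))^2-D(u)^2;\ M<\ell\big].
\]
If $M=\ell-1$, then $u=T$. If $M=\ell-2$, then $u=0$ and $v=T$. If $M<\ell-2$, then $u=v=0$. The change is therefore at least
\[
\sum_tD(t)^2\big[\PP(T=t,M=\ell-2)-\PP(T=t,M=\ell-1)\big].
\]
Since the change is negative, some $t$ satisfies
\begin{equation}\label{bad}
\PP(T=t,M=\ell-1)>\PP(T=t,M=\ell-2).
\end{equation}

\emph{Step 2: a cyclic shift.} Put $L=n-1$. Since $W_j<0$ for $j\ge L$, we have $1\le t<L$. Replacing each $Z_i$, $i\ge3$, by $Z_i\wedge L$ changes neither $M$ nor $T$, and it makes $W_L=-1$. As in the classical cycle lemma, shift these $L-1$ variables by $-t$ modulo $L$, with representatives in $\ii{1,L}$. The result is a parking family. With $r=L-t$, its path satisfies
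\[
S(z)=W_t-W_{t+z}-1\quad(1\le z\le r),\qquad S(r+j)=W_t-W_j\quad(0\le j\le t).
\]
Thus $\mathcal P=\{T=t\}$, and $S(r)=M$ on this event. By \eqref{bad} and Lemma~\ref{lem:lc}(i),
\begin{equation}\label{mono}
j\mapsto\nu(S(r)=j)\quad\text{is nondecreasing on }\ii{0,\ell-1}.
\end{equation}

\emph{Step 3: case (a).} By \eqref{mono} and Lemma~\ref{lem:height}, $(\ell-1)/2\le\EE_\nu S(r)\le4.79\sqrt n+1$. Hence $c<9.58\sqrt n+4$. But $10\sqrt n\le c<n$ forces $\sqrt n>10$, and then $9.58\sqrt n+4<10\sqrt n$. This contradiction proves (a).

\emph{Step 4: in case (b), counterexamples are nearly uniform.} Suppose that (b) fails. Then there are balanced families with $n\to\infty$ that violate \eqref{main} at some $\lambda_n\ge\lambda_1$. By (a), we may assume that $\lambda_n\to\lambda\in[\lambda_1,10]$. Let $J_i$ be the distribution function of $U_i$, and put
\[
\Sigma_n(s,s')=\frac1n\sum_i(J_i(s)-s)(J_i(s')-s').
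\]
These kernels are $2$-Lipschitz in each variable, so along a subsequence they converge uniformly to a kernel $\Sigma$. The process $(N(s)-ns)/\sqrt n$ has covariance $s\wedge s'-ss'-\Sigma_n(s,s')$. By the functional CLT, it converges to a continuous Gaussian process $G$.

Let $\Gamma$ be an independent centred Gaussian process with covariance $\Sigma$. Its increments have variance at most $|s-s'|$, so we may take it continuous. Then $G+\Gamma$ is a Brownian bridge. For $w\in C[0,1]$, put $g(w)=\PP(\max(G+w)<\lambda)$. Then
\[
\beta:=\EE g(\Gamma)=1-e^{-2\lambda^2}>1/2.
\]
Because our families violate \eqref{main}, the portmanteau theorem gives $g(0)\le\beta$.

If $g(w)$ and $g(-w)$ are positive, Ehrhard's inequality gives $\Phi^{-1}(g(w))+\Phi^{-1}(g(-w))\le2\Phi^{-1}(\beta)$. Also, $\Phi(y+h)+\Phi(y-h)\le2\Phi(y)$ for $y\ge0$ and all $h$. Hence $g(w)+g(-w)\le2\beta$. This is trivially true as well when one of the two terms vanishes.

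Since $\Gamma$ is symmetric and $\EE g(\Gamma)=\beta$, we must have $g(\Gamma)+g(-\Gamma)=2\beta$ almost surely. In particular, $g(\Gamma)\ge2\beta-1>0$ almost surely. If $\Sigma(s,s)>0$ for some $s$, then $\Gamma(s)$ is unbounded above, and $g(\Gamma)$ is arbitrarily small with positive probability. Therefore $\Sigma=0$, that is, $\sup_s\Sigma_n(s,s)\to0$.

\emph{Step 5: conclusion of case (b).} Averaging two laws does not increase $\Sigma_n(s,s)$. For the parking families built in Steps 1 and 2, $\mu_i([1,xL])$ is the probability that the corresponding uniform-scale variable falls in an arc of $\mathbb R/\mathbb Z$. This arc does not depend on $i$ and has length $x+O(1/n)$. So these parking families are nearly uniform. Pass to a subsequence with $r/L\to x$, and note that $\ell/\sqrt L\to\lambda$.

If $x\in\{0,1\}$, then \eqref{mono} gives $\nu(S(r)\ge(\ell-1)/2)\ge1/2$, which contradicts Proposition~\ref{prop:exc}. If $0<x<1$, then \eqref{mono} forces the limit density $y^2e^{-y^2/(2x(1-x))}$ to be nondecreasing on $(0,\lambda)$. But this density is strictly decreasing beyond $\sqrt{2x(1-x)}\le1/\sqrt2<\lambda$. This contradiction proves (b).\qed

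\subsection{Proof of Theorem~\ref{thm:simes}}\label{app:simes}

\emph{Upper bound.} We refine the usual leave-one-out analysis of the Benjamini--Hochberg procedure. Let $Z_i=\lceil nU_i/\alpha\rceil$, $J_i(k)=\PP(Z_i\le k)$ and $N_k=\#\{i:Z_i\le k\}$. Then $\sum_iJ_i(k)=\alpha k\wedge n$. For $j\ge0$, put
\[
T_j=\max\{k\ge0:N_k+j\ge k\},
\]
and let $T_j^i$ be the same quantity computed without $Z_i$. The event of interest is $C=\{T_0\ge1\}$. The definitions give $T_j=j+N_{T_j}\le j+n$ and $T_j^i\le T_j\le T_{j+1}^i$. They also give
\[
T_j=T_{j+1}^i\ \text{ if }Z_i\le T_{j+1}^i,\qquad T_j=T_j^i<Z_i\ \text{ otherwise}.
\]
Therefore $\EE T_j=j+\sum_i\EE J_i(T_{j+1}^i)\le j+\alpha\,\EE T_{j+1}$. Iterating, we get $\EE T_1\le(1-\alpha)^{-2}$.

Write $u_i=T_1^i$ and $v_i=T_2^i$, which are independent of $Z_i$. On $C$, exactly $T_0$ of the $Z_i$ are at most $T_0$. Hence
\[
\PP(C)=\sum_i\EE\frac{J_i(u_i)}{u_i},\qquad\EE[T_1;C]=\sum_i\EE\frac{v_iJ_i(u_i)}{u_i}.
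\]
On the other hand,
\[
\alpha\ge\sum_i\EE\frac{J_i(T_1)}{T_1}=\sum_i\EE\Big[\frac{J_i(v_i)^2}{v_i}+(1-J_i(v_i))\frac{J_i(u_i)}{u_i}\Big].
\]
Subtract, and use $ay-y^2/v\le a^2v/4$ and $J_i(u_i)\le\alpha u_i$. This yields
\[
\PP(C)-\alpha\le\sum_i\EE\Big[\frac{J_i(u_i)}{u_i}J_i(v_i)-\frac{J_i(v_i)^2}{v_i}\Big]\le\frac\alpha4\,\EE[T_1;C].
\]
Next, $\EE[T_1;C]\le2\PP(C)+\EE(T_1-2)_+$. We also have $\PP(T_1=1)\le\PP(N_2=0)\le e^{-2\alpha}$. So, for $\alpha\le2/5$,
\[
\EE(T_1-2)_+\le\frac1{(1-\alpha)^2}-2+e^{-2\alpha}\le\alpha^2\Big(\frac{3-2\alpha}{(1-\alpha)^2}+2\Big)\le8.2\,\alpha^2.
\]
It follows that
\[
\PP(C)\le\frac{\alpha+2.05\,\alpha^3}{1-\alpha/2}=\alpha+\frac{\alpha^2}2+\frac{2.3\,\alpha^3}{1-\alpha/2}\le\alpha+\frac{\alpha^2}2+3\alpha^3.
\]

\emph{Lower bound.} Let $U_1$ be uniform on $[0,\alpha/n]\cup[1-(1-\alpha)/n,1]$, and let $U_2,\dots,U_n$ be uniform on the remaining interval. This family is balanced. The event $C$ occurs if $U_1\le\alpha/n$. It also occurs if two of the other variables are at most $2\alpha/n$, and each of them is so with probability $\alpha/(n-1)$. Letting $n\to\infty$, we obtain
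\[
\pi(\alpha)\ge\alpha+(1-\alpha)\big(1-(1+\alpha)e^{-\alpha}\big)\ge\alpha+(1-\alpha)\Big(\frac{\alpha^2}2-\frac{\alpha^3}3\Big)\ge\alpha+\frac{\alpha^2}2-\alpha^3.\qquad\qed
\]

\end{document}
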